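\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Face vectors of products of spheres]
{Face vectors of products of spheres\\ by pulling and folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murai's characterization of the face vectors of simplicial cell decompositions of $S^n\times S^m$.
The main step is to produce a decomposition with $2+2\binom{n+m}{n}$ facets.
We obtain one from four copies of a product of two simplices by alternately pulling vertices and folding bipyramids.
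Connectedness supplies the bipyramids, and Pascal's rule counts the facets.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a manifold is how many faces of each dimension a decomposition of it into simplices can have.
When two simplices are allowed to share more than one face, the answer is known for spheres and for products of two spheres.
The purpose of this paper is to simplify the proof in the second case.

A finite poset $P$ with a least element $\hat 0$ is \textit{simplicial} if each interval $[\hat 0,\sigma]$ is isomorphic to the lattice of subsets of a finite set. The size of that set is denoted by $\rank\sigma$.
Such a poset is the face poset of a regular CW-complex $\Gamma(P)$ whose cells are simplices \cite{Bj}.
We call $P$ a \textit{simplicial cell decomposition} of any space homeomorphic to $\Gamma(P)$.
Its \textit{vertices} are the elements of rank $1$, and its \textit{facets} are the maximal elements.
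Suppose that $\Gamma(P)$ has dimension $d-1$, and write $f_i(P)$ for the number of elements of rank $i$.
These numbers carry the same information as the \textit{$h$-vector} $(h_0,\dots,h_d)$, which is given by
$$h_P(t)=\sum_{i=0}^d h_it^i=\sum_{i=0}^d f_i(P)\,t^i(1-t)^{d-i}.$$
For spheres, the possible $h$-vectors were determined in \cite{St} and \cite{Ma}.

\begin{theorem}[Stanley, Masuda]\label{thm:sphere}
The $h$-vectors of simplicial cell decompositions of $S^{d-1}$ are the vectors $(h_0,\dots,h_d)\in\ZZ^{d+1}$ with the following properties.
\begin{itemize}
\item[(1)] $h_0=h_d=1$, and $h_i=h_{d-i}$ for every $i$.
\item[(2)] No entry is negative.
\item[(3)] If one of $h_1,\dots,h_{d-1}$ vanishes, then $h_0+\dots+h_d$ is even.
\end{itemize}
\end{theorem}

For other manifolds one corrects the $h$-vector by the reduced Betti numbers $\beta_i$ of $\Gamma(P)$ over a field, following Novik \cite{No}.
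The \textit{$h''$-vector} $h''(P)$ has entries $h''_0=1$, $h''_d=\beta_{d-1}$ and
$$h''_k=h_k-\binom dk\sum_{\ell=1}^k(-1)^{k-\ell}\beta_{\ell-1}\qquad(1\le k\le d-1).$$
The Betti numbers of $S^n\times S^m$ are the same over all fields, so we work over $\QQ$.
We prove the following theorem \cite[Theorem 1.2]{Mu}.

\begin{theorem}[Murai]\label{thm:main}
Let $n,m\ge1$ and $d=n+m+1$.
A vector in $\ZZ^{d+1}$ is the $h''$-vector of a simplicial cell decomposition of $S^n\times S^m$ if and only if it has properties (1), (2) and (3) of Theorem \ref{thm:sphere}.
\end{theorem}

The difficult part is to find one decomposition with only $2+2\binom{n+m}{n}$ facets.
Murai starts from a decomposition with $4\binom{n+m}{n}$ facets, due to Gagliardi and Grasselli \cite{GG} and studied further by Cristofori \cite{Cr}.
He encodes it as an edge-colored graph, lists $\binom{n+m}{n}-1$ pairs of facets, and orders them.
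A sequence of lemmas then shows that each pair can be cancelled as a dipole, in the sense of Ferri and Gagliardi \cite{FG}, when its turn comes.
We know of no other construction for general $n$ and $m$.
The minimal examples of Browder and Klee \cite{BK}, which solve the analogous problem for Buchsbaum posets, are in general not manifolds.

Our idea is to cancel while the triangulation is still unfinished.
We start from four copies of $\Delta^n\times\Delta^m$ and subdivide them in stages.
At each stage all maximal cells are pyramids, and by connectedness two pyramids with different apexes share a base unless only one apex is left.
Any such pair can be cancelled.
So no pairs have to be listed and no adjacencies have to be followed.
We record only the number of cells of each shape, and these numbers obey Pascal's rule.

The two operations are not new: pulling is classical, and folding is a polytopal form of dipole cancellation.
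What we contribute is the way they are combined.
The necessity proof and the reduction to one example follow \cite{Mu}, which builds on \cite{St,Ma,MR}, and we prove both in full.
Besides elementary topology, we quote only a theorem of Novik and Swartz \cite{NS} on face rings, which is also used in \cite{Mu}.

Section 2 establishes the necessity of (1)--(3), and Section 3 reduces their sufficiency to a single decomposition.
Section 4 describes pulling and folding.
In Section 5 we construct the decomposition and finish the proof.

\section{Necessary conditions on $h''$-vectors}

Throughout this section $P$ is a simplicial cell decomposition of $S^n\times S^m$ and $d=n+m+1$.
We will use a standard property of regular CW decompositions of a closed connected manifold.
\begin{itemize}
\item[(C)] All maximal cells have full dimension, and each cell of codimension one lies in exactly two of them. Any two maximal cells are joined by a chain of maximal cells in which consecutive members share a cell of codimension one.
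\end{itemize}

\begin{lemma}\label{lem:count}
We have $h''_0=h''_d=1$, $h''_k=h''_{d-k}$ for all $k$, and
\begin{equation}\label{eq:facets}
f_d(P)=\sum_{k=0}^d h''_k+2\binom{n+m}{n}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $\beta_{d-1}=1$.
Put $\varepsilon_k(j)=(-1)^{k-j-1}$ for $k>j$ and $\varepsilon_k(j)=0$ for $k\le j$.
The definition of $h''$, together with the Euler--Poincar\'e formula for $k=d$, gives
\begin{equation}\label{eq:hh}
h_k=h''_k+\binom dk\big(\varepsilon_k(n)+\varepsilon_k(m)\big)\qquad(0\le k\le d).
\end{equation}
Summing over $k$ yields \eqref{eq:facets}, since $\sum_k h_k=f_d(P)$ and $\sum_k\binom dk\varepsilon_k(j)=\binom{d-1}{j}$.

The symmetry comes from the Dehn--Sommerville equations, whose usual proof we recall.
Write $r$ for the rank. Since $\sum_{\sigma\le\tau}t^{r(\sigma)}(1-t)^{r(\tau)-r(\sigma)}=1$ for every $\tau$,
$$t^dh_P(1/t)=\sum_{\tau\in P}(t-1)^{d-r(\tau)}=\sum_{\sigma\in P}t^{r(\sigma)}(1-t)^{d-r(\sigma)}\sum_{\tau\ge\sigma}(-1)^{d-r(\tau)}.$$
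For $\sigma\ne\hat0$ the inner sum is $1$, as one sees from the local homology of the manifold at an interior point of $\sigma$.
So $t^dh_P(1/t)-h_P(t)$ is a constant multiple of $(1-t)^d$.
The constant is $h_d-h_0=(-1)^n+(-1)^m$ by \eqref{eq:hh}, and hence
$$h_{d-k}-h_k=(-1)^k\binom dk\big((-1)^n+(-1)^m\big).$$
Now $\varepsilon_{d-k}(m)-\varepsilon_k(n)=(-1)^{n+k}$ for all $k$, and likewise with $n$ and $m$ exchanged.
Substituting \eqref{eq:hh} gives $h''_{d-k}=h''_k$.
\end{proof}

The \textit{face ring} $\QQ[P]$ of \cite{St} has a generator $x_\sigma$ of degree $\rank\sigma$ for each $\sigma\in P$, subject to
$$x_{\hat0}=1,\qquad x_\sigma x_\tau=x_{\sigma\wedge\tau}\sum_\rho x_\rho .$$
Here $\rho$ runs over the minimal common upper bounds of $\sigma$ and $\tau$, and the product is zero if there are none.
Let $V(\sigma)$ be the set of vertices below $\sigma$.
For a set $V$ of vertices, induction on its size shows that
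\begin{equation}\label{eq:prod}
\prod_{v\in V}x_v=\sum_{V(\sigma)=V}x_\sigma .
\end{equation}
The next result is \cite[Proposition 6.3 and Theorem 6.4]{NS}.
It holds for every Buchsbaum simplicial poset, and so for every simplicial cell decomposition of a manifold.

\begin{theorem}[Novik--Swartz]\label{thm:NS}
Let $\theta_1,\dots,\theta_d\in\QQ[P]$ be linear forms such that $A=\QQ[P]/(\theta_1,\dots,\theta_d)$ is finite dimensional.
Then $\dim A_d=\beta_{d-1}$.
For $1\le k\le d-1$ one has $\dim A_k=h''_k+\binom dk\beta_{k-1}$, and the elements of $A_k$ annihilated by $x_v$ for every vertex $v$ form a subspace of dimension at least $\binom dk\beta_{k-1}$.
\end{theorem}

The following proof is Miller and Reiner's version \cite{MR} of Masuda's parity argument, as adapted to manifolds in \cite{Mu}.

\begin{proposition}\label{prop:nec}
The vector $h''(P)$ has properties (1), (2) and (3).
\end{proposition}

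\begin{proof}
Property (1) is part of Lemma \ref{lem:count}.
Assign vectors $a_v\in\QQ^d$ to the vertices so that any $d$ of them are linearly independent.
Let $A$ be the quotient of $\QQ[P]$ by the forms $\sum_v\lambda(a_v)x_v$, where $\lambda$ runs over the linear functionals on $\QQ^d$.
Multiplying such a form by $x_\sigma$ gives the relation
\begin{equation}\label{eq:rel}
\sum_{v\in V(\sigma)}\lambda(a_v)\,x_vx_\sigma+\sum_{\rho\text{ covers }\sigma}\lambda(a_{\rho\setminus\sigma})\,x_\rho=0
\end{equation}
in $A$, where $\rho\setminus\sigma$ is the vertex of $\rho$ not in $\sigma$.

We first check that the linear span $L$ of the $x_\sigma$ is all of $A$.
We have $x_vx_\sigma\in L$ for each vertex $v$: use the defining relations if $v\notin V(\sigma)$, and \eqref{eq:rel} with a suitable $\lambda$ otherwise.
For $\mu\le\rho$, \eqref{eq:prod} gives $x_\mu x_\rho=x_\rho\prod_{v\in V(\mu)}x_v\in L$, because no other element with vertex set $V(\mu)$ has a common upper bound with $\rho$.
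By the defining relations $L$ is then closed under products, so $L=A$.
In particular Theorem \ref{thm:NS} applies, and it gives (2).

For a facet $\rho$, put $y_\rho=|\det(a_v:v\in V(\rho))|\,x_\rho$.
Suppose that $\sigma$ has rank $d-1$ and is covered by $\rho$ and $\rho'$.
Take for $\lambda$ the determinant with $d-1$ columns fixed to be the $a_v$, $v\in V(\sigma)$.
Then \eqref{eq:rel} reads $y_\rho=\pm y_{\rho'}$.
By (C), all the $y_\rho$ agree up to sign.
They span $A_d\neq0$, so they are nonzero.

Now let $h''_k=0$ for some $1\le k\le d-1$.
By Theorem \ref{thm:NS}, every $x_v$ annihilates $A_k$.
Hence for any set $V$ of $d$ vertices the product \eqref{eq:prod} vanishes in $A$, and so $\sum_{V(\rho)=V}y_\rho=0$.
This forces the number of facets with vertex set $V$ to be even.
Thus $f_d(P)$ is even, and (3) follows from \eqref{eq:facets}.
\end{proof}

\section{Reduction to a single decomposition}

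From now on, balls, spheres and homeomorphisms are piecewise linear (PL).
We need the following elementary facts \cite[Chapters 1--3]{RS}.
\begin{itemize}
\item Removing the interior of an $N$-ball from a closed PL $N$-manifold leaves a PL manifold with collared boundary. If the manifold is a sphere, what is left is a ball.
\item If two $N$-balls meet in an $(N-1)$-ball lying in both boundaries, then their union is an $N$-ball.
\item A homeomorphism between the boundaries of two balls extends to the balls.
\end{itemize}

Let $\Sigma^k$ consist of two $k$-simplices glued along their boundaries.
It is a $k$-sphere with $k+1$ vertices, and its $h$-polynomial is $1+t^{k+1}$.
The spheres used in the next proof are those of Stanley \cite{St}.

\begin{lemma}\label{lem:reduce}
Suppose that $S^n\times S^m$ has a simplicial cell decomposition $P_0$ with $2+2\binom{n+m}{n}$ facets.
Then each $h\in\ZZ^{d+1}$ with properties (1), (2) and (3) is the $h''$-vector of a simplicial cell decomposition of $S^n\times S^m$.
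\end{lemma}

\begin{proof}
By \eqref{eq:facets} and Proposition \ref{prop:nec}, $h''(P_0)=(1,0,\dots,0,1)$.

Let $P$ be a decomposition of $S^n\times S^m$ and $Q$ a decomposition of the PL $(d-1)$-sphere.
Form the connected sum $P\#Q$ by deleting a facet from each and identifying the boundaries of these facets.
This replaces a ball by a ball, so $P\#Q$ is again a decomposition of $S^n\times S^m$.
Since $f_i(P\#Q)=f_i(P)+f_i(Q)-f_i(\Sigma^{d-1})$ and the Betti numbers are unchanged, the operation adds $h_Q(t)-1-t^d$ to $\sum_i h''_it^i$.
The join $Q=\Sigma^{k-1}*\Sigma^{d-k-1}$ has $h_Q(t)=(1+t^k)(1+t^{d-k})$, and the boundary of a $d$-simplex has $h_Q(t)=1+t+\dots+t^d$.
We may therefore add, as often as we like, any of
$$t^k+t^{d-k}\quad(1\le k\le d/2)\qquad\text{and}\qquad t+t^2+\dots+t^{d-1}.$$

If $\sum_i h_i$ is even, then $d$ is odd or $h_{d/2}$ is even, and $\sum_{i=1}^{d-1}h_it^i$ is a sum of polynomials of the first kind.
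If $\sum_i h_i$ is odd, then $d$ is even, $h_{d/2}$ is odd, and every $h_i$ is positive by (3).
Subtracting the last polynomial once brings us back to the previous case.
\end{proof}

\section{Polytopal cell complexes}

A \textit{polytopal cell complex} is a finite regular CW-complex $X$ in which each closed cell is given the structure of a convex polytope.
We require that the faces of this polytope, with their affine structures, are the closed cells contained in it.
Two cells may have several maximal faces in common.
The underlying space $|X|$ has a natural PL structure.
If all cells are simplices, then the face poset of $X$ is simplicial.

A \textit{wall} is a face of codimension one of a maximal cell.
We write $v*F$ for the pyramid with apex $v$ and base $F$.
Every face of $v*F$ either contains $v$ or lies in $F$.

\subsection{Pulling}
Let $w$ be a vertex of $X$.
To \textit{pull} $w$ is to subdivide each cell $C$ containing $w$ into the pyramids $w*G\subset C$, where $G$ runs over the faces of $C$ that miss $w$.
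These subdivisions agree on common faces, so the result is a polytopal cell complex with the same vertices and the same underlying PL space.
A maximal cell containing $w$ is cut into one pyramid for each of its walls missing $w$.

\subsection{Folding}
Suppose that two maximal cells $u*F$ and $v*F$ of $X$ are pyramids over the same wall $F$, and that no cell of $X$ contains both $u$ and $v$.
To \textit{fold} this pair, delete the open cells $u*F$, $v*F$ and $F$.
Then glue $u*\partial F$ to $v*\partial F$ by the map which fixes $\partial F$, sends $u$ to $v$, and is affine on each cell.

When $F$ is a simplex, this is the cancellation of a dipole of type one \cite{FG}.
The general case is a version of the polyhedral glue moves of crystallization theory, and it has a short direct proof.

\begin{lemma}\label{lem:fold}
Let $|X|$ be a closed PL manifold of dimension $N\ge2$.
The result $X'$ of a fold is a polytopal cell complex, and $|X'|$ is PL homeomorphic to $|X|$.
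Its maximal cells are those of $X$ other than $u*F$ and $v*F$, and its vertices are those of $X$ with $u$ and $v$ merged.
\end{lemma}

\begin{proof}
The gluing matches the open cell $u*G$ with the open cell $v*G$, for each proper face $G$ of $F$ including the empty one.
A closed cell containing two matched points would contain both $u$ and $v$.
So all remaining closed cells stay embedded, and $X'$ is a polytopal cell complex.

The two pyramids meet exactly in $F$, since neither contains the apex of the other.
Their union $B$ is therefore an $N$-ball.
Its boundary is the union of the $(N-1)$-balls $D_u=u*\partial F$ and $D_v=v*\partial F$, which meet in $\partial F$.
Choose a collar $\partial B\times[0,1]$ of $\partial B=\partial B\times\{0\}$ in $|X|\setminus\operatorname{int}B$, and let $W$ be the closure of the complement of $B$ and the collar.

In $|X|$, the union of $B$ and the collar is a ball with boundary $\partial B\times\{1\}$.
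In $|X'|$, the collar becomes the union of the two $N$-balls $D_u\times[0,1]$ and $D_v\times[0,1]$, glued along
$$(D_u\times\{0\})\cup(\partial F\times[0,1]).$$
This set is an $(N-1)$-ball in both boundaries, so the union is again a ball with boundary $\partial B\times\{1\}$.
Thus each of $|X|$ and $|X'|$ is $W$ with a ball attached along $\partial B\times\{1\}$, and the identity of $W$ extends to a homeomorphism between them.
The last sentence of the lemma is clear from the construction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Number the vertices of the simplices $\Delta^n$ and $\Delta^m$ starting from $0$.
The vertices of $\Delta^n\times\Delta^m$ are then the points of the grid
$$\Omega=\{0,\dots,n\}\times\{0,\dots,m\}.$$
The \textit{level} of $p=(i,j)\in\Omega$ is $i+j$.
For $p,q\in\Omega$ we write $p\to q$, and call $p$ a \textit{predecessor} of $q$, if $q-p$ is $(1,0)$ or $(0,1)$.

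Let $R_p$ be the face of $\Delta^n\times\Delta^m$ with vertex set $\{i,\dots,n\}\times\{j,\dots,m\}$.
All its vertices other than $p$ have level greater than $i+j$.
A face of codimension one of $R_p$ arises by deleting a vertex from one of the two factors.
So those which miss $p$ are exactly the $R_q$ with $p\to q$.

For $p$ of level $k$, let
$$C_p=z_0*z_1*\dots*z_{k-1}*R_p$$
be the $k$-fold pyramid over $R_p$ with apexes named $z_0,\dots,z_{k-1}$.
It has dimension $n+m$, and the order of the apexes does not matter.
A \textit{copy} of such a polytope is a cell that is affinely isomorphic to it by a map preserving the names of the vertices.

\begin{proposition}\label{prop:main}
For $k=0,1,\dots,n+m$ there is a polytopal cell complex $X_k$, PL homeomorphic to $S^n\times S^m$, with the following properties.
\begin{itemize}
\item[(a)] Its vertices are $z_0,\dots,z_{k-1}$ and the points of $\Omega$ of level at least $k$.
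\item[(b)] Its maximal cells consist of $c_p=2+2\binom{i+j}{i}$ copies of $C_p$ for each point $p=(i,j)$ of level $k$.
\end{itemize}
\end{proposition}

\begin{proof}
The product $X_0=\Sigma^n\times\Sigma^m$ has vertex set $\Omega$ and consists of four copies of $C_{(0,0)}=\Delta^n\times\Delta^m$.
Suppose that $X_k$ has been constructed and $k<n+m$.
For $q$ of level $k+1$, put $F_q=z_0*\dots*z_{k-1}*R_q$.

\smallskip
\textit{Step 1: pulling.}
Pull all the points of level $k$.
A copy of $C_p$ contains just one of them, namely $p$, and its walls missing $p$ are the $F_q$ with $p\to q$.
So it is cut into the pyramids $p*F_q$ with $p\to q$.
We say that such a pyramid has \textit{type} $q$.
There are $\sum_{p\to q}c_p$ cells of type $q$.

\smallskip
\textit{Step 2: folding.}
In this step an \textit{apex} means a point of level $k$, or a vertex obtained by merging such points.
Each maximal cell contains exactly one apex, and is the pyramid with that apex over a copy of some $F_q$.
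This will remain true after every fold.
In particular no cell contains two apexes.

Suppose that there is more than one apex.
By (C), two maximal cells with different apexes share a wall.
This wall contains neither apex, so it is the base of both pyramids.
The vertices of the base determine $q$, so the two cells have the same type $q$.
Fold them.
By Lemma \ref{lem:fold} this preserves the PL manifold, removes two cells of type $q$, and merges the two apexes.
Repeat until only one apex is left, and name it $z_k$.
The resulting complex $X_{k+1}$ satisfies (a), and its cells of type $q$ are copies of $z_k*F_q=C_q$.

\smallskip
\textit{Step 3: counting.}
Join two points of level $k$ by an edge if they are predecessors of the same point.
This gives a path, with one edge for each point $q=(i,j)$ of level $k+1$ such that $i,j\ge1$.
The apex of a cell of type $q$ always comes from a predecessor of $q$.
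So a fold of type $q$ can occur only if $q$ has two predecessors that are not yet merged, and it contracts the edge between them.
In the end the whole path has been contracted to a point.
Hence there is exactly one fold of type $q$ if $i,j\ge1$, and none otherwise.

If $i,j\ge1$, the number of copies of $C_q$ in $X_{k+1}$ is therefore
$$c_{(i-1,j)}+c_{(i,j-1)}-2=2+2\binom{i+j-1}{i-1}+2\binom{i+j-1}{i}=c_q.$$
If $i=0$ or $j=0$, then $q$ has a single predecessor $p$, and the number is $c_p=4=c_q$.
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:nec}.
The only point of level $n+m$ is $(n,m)$, and $C_{(n,m)}$ is a simplex because $R_{(n,m)}$ is a point.
So the face poset of $X_{n+m}$ is a simplicial cell decomposition of $S^n\times S^m$ with $2+2\binom{n+m}{n}$ facets.
Lemma \ref{lem:reduce} now gives sufficiency.
\end{proof}

\begin{example}
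For $n=m=1$, the complex $X_0$ is a torus made of four squares.
Pulling $(0,0)$ cuts it into eight triangles.
One fold along a diagonal then merges $(1,0)$ with $(0,1)$ and leaves six triangles.
For $n=m=2$, the numbers $c_p$ on the successive levels are
$$(4),\qquad(4,4),\qquad(4,6,4),\qquad(8,8),\qquad(14),$$
so four folds lead to a decomposition of $S^2\times S^2$ with $14$ facets.
\end{example}

\begin{remark}
The spheres enter Proposition \ref{prop:main} only through $X_0$.
Let $M_1$ and $M_2$ be closed connected PL manifolds of dimensions $n,m\ge1$.
Suppose that they have PL simplicial cell decompositions with $n+1$ and $m+1$ vertices, and with $a$ and $b$ facets.
Taking the product of these as $X_0$, the same proof works with $c_p=2+(ab-2)\binom{i+j}{i}$.
It gives a decomposition of $M_1\times M_2$ with $n+m+1$ vertices and $2+(ab-2)\binom{n+m}{n}$ facets.
This number need not be minimal.
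For $M_1=S^2\times S^1$, $M_2=S^1$, $a=8$ and $b=2$ it is $58$, whereas $40$ facets suffice \cite{AB}.
\end{remark}

\end{document}
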